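\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\n}{{\mathfrak n}}
\newcommand{\vo}{{\mathfrak v}}
\newcommand{\z}{{\mathfrak z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Hc}{{\mathbb H}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cA}{{\mathcal A}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Lag}{Lag}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Lagrangians of groups of Heisenberg type, by a dimension count}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the classification of the
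Lagrangian subgroups of a group of Heisenberg type, due to Kaplan,
Levstein, Saal and Tiraboschi. Existence, orbits and isotropy groups all
follow from one doubling construction and a count of dimensions. One entry
of the original table is corrected.
\end{abstract}

\maketitle

\section{Introduction}

A Carnot group carries a left-invariant distribution, and a subgroup
tangent to it is called horizontal. For a group of Heisenberg type, with
Lie algebra $\n=\vo\oplus\z$ and center $\z$, the connected horizontal
subgroups are the exponentials of the isotropic subspaces of $\vo$, those
on which the bracket vanishes. Put
$$n=\dim\vo,\qquad m=\dim\z\geq1.$$
An isotropic subspace has dimension at most $n/2$, and is called a
\emph{Lagrangian} when it attains this bound. The set $\Lag(\n)$ of all
Lagrangians is acted upon by the group $\Aut_o(\n)$ of automorphisms which
are the identity on $\z$ (through their action on $\n/\z=\vo$), and by its
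compact subgroup $\cA(\vo)$ of isometric ones.

The algebra $\n$ is built from a structure of module on $\vo$ over the
Clifford algebra $C(m)$. In terms of irreducible modules,
$$\vo=(\vo_m)^p\quad\text{if } m\not\equiv3\ (\mathrm{mod}\ 4),\qquad
\vo=(\vo_m^+)^{p_+}\oplus(\vo_m^-)^{p_-}\quad\text{otherwise}.$$
Our subject is the main result of Kaplan, Levstein, Saal and Tiraboschi
\cite{KLST}.

\begin{theorem}\label{main}
$\Lag(\n)$ is non-empty exactly for the multiplicities in
Table~\ref{lag}. The groups $\Aut_o(\n)$ and $\cA(\vo)$ have the same
orbits in it, and these are the homogeneous spaces listed there.
\end{theorem}

\begin{table}[ht]
\begin{tabular}{|cccc|}
\hline
$m$ (mod 8) & $p$ or $(p_+,p_-)$ & orbits & $\Lag(\n)$\\
\hline
0 & any $p$ & $p+1$ & $\bigsqcup_{r=0}^p O(p)/(O(r)\times O(p-r))$\\
1 & any $p$ & 1 & $U(p)/O(p)$\\
2 & any $p$ & 1 & $U(p,\Hc)/U(p)$\\
3 & $(p,p)$ & 1 & $U(p,\Hc)$\\
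4 & any $p$ & $p+1$ &
 $\bigsqcup_{r=0}^p U(p,\Hc)/(U(r,\Hc)\times U(p-r,\Hc))$\\
5 & $p=2q$ & 1 & $U(2q)/U(q,\Hc)$\\
6 & $p=2q$ & 1 & $O(2q)/U(q)$\\
7 & $(p,p)$ & 1 & $O(p)$\\
\hline
\end{tabular}
\vskip .3cm
\caption{Lagrangians and their orbits}\label{lag}
\end{table}

For $m\equiv6$ the arXiv text of \cite{KLST}, to which we refer throughout,
has $O(2q)/(O(q)\times O(q))$. That entry is incorrect, as
Remark~\ref{six} shows directly. The rest of the table is unchanged.

In \cite{KLST} it is observed that a Lagrangian is a module over the even
Clifford algebra, and that an isometry between two such modules extends to
an automorphism (Corollary 4.2 and Theorem 4.6 there). We keep this idea,
and reprove it. Most of their work goes into finding the Lagrangians and
the isotropy groups inside the given $\vo$. This is done for each of the
eight residues, using tensor products with $\vo_8$, quaternionic and
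octonionic models, explicit intertwining operators, and earlier
determinations of $\Aut_o(\n)$.

We go in the opposite direction. Every $C(m-1)$-module is a Lagrangian in
its own double, and the double is recognized as $\vo$ from its dimension
and one trace. So, when that trace vanishes on $\vo$,
\begin{center}
\emph{the orbits correspond to the $C(m-1)$-modules of dimension $n/2$,}
\end{center}
and no submodule of $\vo$ has to be found or tested for isotropy.

The tools are classical. The double is the graded module which Atiyah, Bott
and Shapiro attach to a module over the even Clifford algebra
\cite[\S5]{ABS}; for its use in constructing algebras of Heisenberg type,
compare \cite{Ka}\cite{CD}. The reflection in a Lagrangian is a gradation in
the sense of Karoubi \cite[Ch.~III]{Kar}, which explains why the spaces of
Bott periodicity appear in the table. Those spaces are usually identified
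either from the classification of the Clifford algebras and the
restrictions between their modules, or by eight successive constructions
\cite{Kar}\cite[\S24]{M}\cite{Ki}\cite{SCR}. We use neither procedure, and
no periodicity theorem. The little we need about modules is proved in
Section~2 by averaging, a real form of Eckmann's character argument
\cite{E}, and the period $8$ enters only through the sign of
$\Re(1+\sqrt{-1})^{m+1}$. Beyond linear algebra and Schur's lemma, we quote
only the theorem of Frobenius that a finite-dimensional associative real
division algebra is $\R$, $\C$ or $\Hc$.

\section{Clifford modules and algebras of Heisenberg type}

For $m\geq0$, a \emph{$C(m)$-module} is a finite-dimensional euclidean
space $V$ with anticommuting orthogonal operators $J_1,\dots,J_m$ of square
$-1$. These operators are skew-symmetric. An example is $C(m)$ itself, with
the monomials as orthonormal basis. Every module is an orthogonal sum of
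irreducible ones. Isomorphic modules are isometrically isomorphic, since an
isomorphism $f$ may be replaced by $f(f^tf)^{-1/2}$. We write $\cA(V)$ for
the group of orthogonal maps commuting with all $J_i$.

The algebra of Heisenberg type defined by a module $\vo$ is
$\n=\vo\oplus\R^m$, with $\z=\R^m$ central and
$$[u,v]=\big((J_1u,v),\dots,(J_mu,v)\big),\qquad u,v\in\vo.$$
Thus $\Aut_o(\n)$ acts on $\vo$ by the maps $g$ satisfying
\begin{equation}\label{aut}
g^tJ_ig=J_i,\qquad i=1,\dots,m,
\end{equation}
and the orthogonal ones among them form $\cA(\vo)$.

Let $K=J_1\cdots J_m$. Put $\tau(V)=\tr K$ if $m\equiv3\pmod4$, and
$\tau(V)=0$ otherwise. The following facts are standard, and are taken for
granted in \cite{KLST}.

\begin{lemma}\label{modules}
\begin{enumerate}
\item Up to isomorphism there are $\nu_m$ irreducible $C(m)$-modules: one,
$\vo_m$, if $m\not\equiv3\pmod4$, and otherwise two, $\vo_m^\pm$, on which
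$K=\pm1$. Their dimension $d_m$ and their algebra of endomorphisms $\F_m$
depend only on $m$, and
$$\nu_m\,d_m^2=2^m\dim\F_m .$$
\item A module $V$ is determined up to isomorphism by $\dim V$ and
$\tau(V)$.
\item $\F_m$ is $\R$, $\C$ or $\Hc$ according as
$\Re(1+\sqrt{-1})^{m+1}$ is positive, zero or negative.
\end{enumerate}
\end{lemma}

\begin{proof}
For $I\subset\{1,\dots,m\}$ with $k$ elements, let $J_I$ be the ordered
product of the $J_i$, $i\in I$. Then $J_I^2=(-1)^{k(k+1)/2}$. If $k$ is
even, $J_I$ anticommutes with $J_i$ for $i\in I$; if $k$ is odd, it does so
for $i\notin I$; and if $k=m\equiv1\pmod 4$, it is skew-symmetric. Hence
$\tr J_I=0$ unless $k=0$ or $k=m\equiv3\pmod4$.

For modules $V,W$, the average $P(X)=2^{-m}\sum_IJ_IXJ_I^t$ projects
$\Hom_\R(V,W)$ onto $\Hom_{C(m)}(V,W)$. The map $X\mapsto AXB^t$ has trace
$\tr A\,\tr B$, so the trace of $P$ is
\begin{equation}\label{hom}
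\dim\Hom_{C(m)}(V,W)=2^{-m}\big(\dim V\dim W+\tau(V)\tau(W)\big).
\end{equation}

Let $V$ be irreducible. Its symmetric endomorphisms are scalars, because
their eigenspaces are submodules. For $m\equiv3\pmod4$ this gives $K=\pm1$.
Replacing $J_1$ by $-J_1$ changes this sign, but not the dimension or the
endomorphisms. By \eqref{hom} and Schur's lemma, two irreducible modules
are isomorphic unless $m\equiv3\pmod 4$ and their signs differ. This and
\eqref{hom} with $W=V$ give (1). Then (2) follows, since $\dim$ and $\tau$
determine the multiplicities.

By Schur and Frobenius, $\F_m$ is $\R$, $\C$ or $\Hc$. The map
$X\mapsto P(X^t)$ sends $\End_\R(V)$ into $\F_m$, and on $\F_m$ it is the
transposition, which fixes only $\R$. So its trace is $2-\dim\F_m$. As
$X\mapsto AX^tA^t$ has trace $\tr(A^2)$, we obtain
$$2-\dim\F_m=\frac{d_m}{2^m}\sum_{k=0}^m\binom mk(-1)^{k(k+1)/2}
=\frac{d_m}{2^m}\,\Re(1+\sqrt{-1})^{m+1},$$
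where we used $(-1)^{k(k+1)/2}=\Re\big((1+\sqrt{-1})(\sqrt{-1})^k\big)$.
This proves (3).
\end{proof}

The values given by the lemma are collected in Table~\ref{dims}.

\begin{table}[ht]
\begin{tabular}{|c|cccccccc|}
\hline
$m$ (mod 8) & 0&1&2&3&4&5&6&7\\
\hline
$\F_m$ & $\R$&$\C$&$\Hc$&$\Hc$&$\Hc$&$\C$&$\R$&$\R$\\
$\nu_m$ & 1&1&1&2&1&1&1&2\\
$d_m^2/2^m$ & 1&2&4&2&4&2&1&$1/2$\\
$d_m/d_{m-1}$ $(m\geq1)$ & 2&2&2&1&2&1&1&1\\
\hline
\end{tabular}
\vskip .3cm
\caption{The irreducible modules}\label{dims}
\end{table}

A skew-symmetric $X\in\F_m$ has the non-positive scalar $-X^tX$ as its
square, so transposition is the usual conjugation of $\F_m$. Therefore
\begin{equation}\label{groups}
\begin{gathered}
\cA\big((\vo_m)^p\big)=U(p,\F_m),\\
\cA\big((\vo_m^+)^{p_+}\oplus(\vo_m^-)^{p_-}\big)
=U(p_+,\F_m)\times U(p_-,\F_m),
\end{gathered}
\end{equation}
with $U(p,\R)=O(p)$ and $U(p,\C)=U(p)$.

\section{Lagrangians and doubles}

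From now on $m\geq1$. If $W$ is a $C(m-1)$-module, with operators
$E_1,\dots,E_{m-1}$, its \emph{double} $D(W)$ is the orthogonal sum
$W\oplus W$ with
$$J_i(x,y)=(E_iy,E_ix)\quad(i<m),\qquad J_m(x,y)=(-y,x).$$
These operators are orthogonal, anticommute and have square $-1$, so $D(W)$
is a $C(m)$-module. Each of them exchanges the two summands. It follows
that $W\oplus0$ is a Lagrangian and that $\tau(D(W))=0$. Note also that
$J_iJ_m(x,0)=(E_ix,0)$ for $i<m$. Every Lagrangian arises in this way:

\begin{lemma}\label{double}
Let $\cL\in\Lag(\n)$. The operators $E_i=J_iJ_m$, $i<m$, make $\cL$ a
$C(m-1)$-module, and
$$\Phi_{\cL}:D(\cL)\to\vo,\qquad (x,y)\mapsto x+J_my,$$
is an isometric isomorphism of $C(m)$-modules.
\end{lemma}

\begin{proof}
Isotropy means that $J_i\cL\subset\cL^\perp$ for all $i\leq m$. By
dimension, each $J_i$ exchanges $\cL$ and $\cL^\perp$. So $\Phi_\cL$ is a
bijective isometry and the $E_i$ preserve $\cL$. They satisfy the Clifford
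relations because $E_iE_j=J_iJ_j$. Clearly $\Phi_\cL$ commutes with $J_m$,
and for $i<m$ the identity $J_i=J_mE_i$ gives
$J_i(x+J_my)=E_iy+J_mE_ix$.
\end{proof}

\begin{theorem}\label{orbits}
If $\tau(\vo)\neq0$, then $\Lag(\n)=\emptyset$. If $\tau(\vo)=0$, then
$$\Lag(\n)\cong\bigsqcup_W\ \cA(D(W))/\cA(W),$$
where $W$ runs over the isomorphism classes of $C(m-1)$-modules of
dimension $n/2$, and $\cA(W)$ is embedded by $a\mapsto a\oplus a$. Each
$D(W)$ is isomorphic to $\vo$. The term indexed by $W$ consists of the
Lagrangians isomorphic to $W$, and is a single orbit of both $\cA(\vo)$
and $\Aut_o(\n)$.
\end{theorem}

\begin{proof}
If $\vo$ has a Lagrangian, it is a double, so $\tau(\vo)=0$. Assume this,
and let $\dim W=n/2$. Then $D(W)$ and $\vo$ have the same dimension and the
same $\tau$, so they are isometrically isomorphic by
Lemma~\ref{modules}(2). The image of $W\oplus0$ is a Lagrangian of $\vo$
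isomorphic to $W$.

If two Lagrangians $\cL,\cL'$ are isomorphic, choose an isometric
isomorphism $a:\cL\to\cL'$. Then $\Phi_{\cL'}(a\oplus a)\Phi_\cL^{-1}$ is an
element of $\cA(\vo)$ extending $a$, and the only one, since
$\vo=\cL\oplus J_m\cL$. So $\cL$ and $\cL'$ lie in one $\cA(\vo)$-orbit.
Taking $\cL'=\cL$, we see that the isotropy group of $\cL$ is $\cA(\cL)$.

Conversely, a map $g$ satisfying \eqref{aut} commutes with
$E_i=J_m^{-1}J_i$, because
$$g^{-1}J_m^{-1}J_ig=(g^tJ_mg)^{-1}(g^tJ_ig)=J_m^{-1}J_i.$$
Hence $g\cL$ is isomorphic to $\cL$, and the orbits of $\Aut_o(\n)$ are no
larger.
\end{proof}

In particular $\Lag(\n)$, being a finite disjoint union of orbits of a
compact group, is a compact real-analytic submanifold of the grassmannian.

\section{$\Lag(\n)$ in terms of classical groups}

To prove Theorem~\ref{main} it remains to list the modules $W$ of
dimension $n/2$ from Table~\ref{dims}, and to read off the groups from
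\eqref{groups}. Congruences are modulo $8$.

\medskip
\centerline{\bf The cases $m\equiv1,2$}
\medskip

Here $n/2=p\,d_{m-1}$, so $W=(\vo_{m-1})^p$. The only orbit is
$U(p,\F_m)/U(p,\F_{m-1})$, which is $U(p)/O(p)$ and $U(p,\Hc)/U(p)$,
respectively.

\medskip
\centerline{\bf The cases $m\equiv3,7$}
\medskip

Here $\tau(\vo)=(p_+-p_-)d_m$, so we need $p_+=p_-=p$. Then
$n/2=p\,d_{m-1}$ and $W=(\vo_{m-1})^p$. The only orbit is
$(U(p,\F)\times U(p,\F))/U(p,\F)\cong U(p,\F)$, with $\F=\Hc$ and $\F=\R$,
respectively.

\medskip
\centerline{\bf The cases $m\equiv4,0$}
\medskip

Again $n/2=p\,d_{m-1}$, but $\nu_{m-1}=2$. So
$W=(\vo_{m-1}^+)^r\oplus(\vo_{m-1}^-)^{p-r}$ with $0\leq r\leq p$. There
are $p+1$ orbits, $U(p,\F)/(U(r,\F)\times U(p-r,\F))$, with $\F=\Hc$ and
$\F=\R$, respectively.

\medskip
\centerline{\bf The cases $m\equiv5,6$}
\medskip

Here $n/2=(p/2)\,d_{m-1}$, so $W$ exists exactly when $p=2q$, and then
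$W=(\vo_{m-1})^q$. The only orbit is $U(2q,\F_m)/U(q,\F_{m-1})$, which is
$U(2q)/U(q,\Hc)$ and $O(2q)/U(q)$, respectively.

\bigskip

In all these quotients the subgroup is embedded in the standard way.
Indeed, $D$ respects direct sums, so the embedding applies to each matrix
entry the homomorphism
$$\End_{C(m-1)}(T)\to\End_{C(m)}(D(T)),\qquad a\mapsto a\oplus a,$$
with $T$ irreducible. This homomorphism preserves $1$ and transposition. In
the order of the cases above, it has the form
$$\R\to\C,\ \ \C\to\Hc;\qquad \F\to\F\oplus\F;\qquad \F\to\F;\qquad
\Hc\to M_2(\C),\ \ \C\to M_2(\R).$$
In the first three cases it is the inclusion, the diagonal and the
identity, up to automorphisms of the division algebras. In the last, it is
the usual representation in the orthonormal basis $e,\mathbf je$ of $\C^2$,
with $e$ a unit eigenvector of $\mathbf i$, or $e,\mathbf ie$ of $\R^2$,
with $e$ any unit vector. This completes the proof of Theorem~\ref{main}.
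\qed

\medskip

For some residues, \cite{KLST} also describes the Lagrangians by matrix
coordinates. Such a description can be given for all $m$ at once.

\begin{proposition}
Fix $\cL\in\Lag(\n)$. Its orbit, which is all of $\Lag(\n)$ unless $4$
divides $m$, consists of the subspaces $\{Ax+J_mBx:x\in\cL\}$, where
$A,B\in\End_\R(\cL)$ satisfy $\ker A\cap\ker B=0$ and
$$AE_i=E_iA,\qquad BE_i=-E_iB\quad(i<m),\qquad A^tB=B^tA.$$
\end{proposition}

\begin{proof}
By Theorem~\ref{orbits}, the orbit consists of the isotropic images of
injective maps $f=A+J_mB:\cL\to\vo$ commuting with the $E_i$. Since $J_m$
anticommutes with $E_i$, commutation amounts to the first two equations.
Since $J_i=J_mE_i$, the image is then isotropic exactly when
$(J_mfx,fy)=(Ax,By)-(Bx,Ay)$ vanishes for all $x,y\in\cL$.
\end{proof}

\begin{remark}\label{six}
The need for a correction when $m\equiv6$ can be seen without
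Theorem~\ref{orbits}. Let $p=2$, and let $\sigma$ be $1$ on a Lagrangian
$\cL$ and $-1$ on $\cL^\perp$. Both $\sigma$ and $K$ anticommute with every
$J_i$, they commute with each other, and $K^2=-1$. So $\sigma K$ is an
element of square $-1$ in $\cA(\vo)=O(2)$, and it determines $\cL$. Hence
there are at most two Lagrangians. This agrees with $O(2)/U(1)$, whereas
$O(2)/(O(1)\times O(1))$ is a circle.
\end{remark}

\begin{remark}
Theorem~\ref{main} does not concern the smaller maximal isotropic
subspaces $H$. These satisfy $H^\perp=\sum_iJ_iH$, and so
$n/(m+1)\leq\dim H\leq n/2$, as shown in the proof of
\cite[Proposition 3.3]{KLST}. The stronger statement made there, that
$n/\dim H$ is an integer, does not hold. For $m=3$ and $n=12$, take the sum
of a Lagrangian of $\vo_3^+\oplus\vo_3^-$ and a line in a further copy of
$\vo_3^+$. Each is its own centralizer in its summand, so the sum is
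maximal isotropic, of dimension $5$.
\end{remark}

\begin{thebibliography}{KLST}

\bibitem[ABS]{ABS} M. F. Atiyah, R. Bott and A. Shapiro, \emph{Clifford
modules}, Topology \textbf{3} (1964), suppl.~1, 3--38.

\bibitem[CD]{CD} G. Crandall and J. Dodziuk, \emph{Integral structures on
H-type Lie algebras}, J. Lie Theory \textbf{12} (2002), 69--79;
arXiv:math/0101230.

\bibitem[E]{E} B. Eckmann, \emph{Gruppentheoretischer Beweis des Satzes von
Hurwitz--Radon \"uber die Komposition quadratischer Formen}, Comment. Math.
Helv. \textbf{15} (1943), 358--366.

\bibitem[Ka]{Ka} A. Kaplan, \emph{Fundamental solutions for a class of
hypoelliptic PDE generated by composition of quadratic forms}, Trans. Amer.
Math. Soc. \textbf{258} (1980), 147--153.

\bibitem[KLST]{KLST} A. Kaplan, F. Levstein, L. Saal and A. Tiraboschi,
\emph{Horizontal submanifolds of groups of Heisenberg type},
arXiv:math/0509601 (2005).

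\bibitem[Kar]{Kar} M. Karoubi, \emph{K-Theory: An Introduction}, Springer,
1978.

\bibitem[Ki]{Ki} A. Kitaev, \emph{Periodic table for topological insulators
and superconductors}, arXiv:0901.2686 (2009).

\bibitem[M]{M} J. Milnor, \emph{Morse Theory}, Ann. of Math. Studies 51,
Princeton University Press, 1963.

\bibitem[SCR]{SCR} M. Stone, C.-K. Chiu and A. Roy, \emph{Symmetries,
dimensions, and topological insulators: the mechanism behind the face of
the Bott clock}, arXiv:1005.3213 (2010).

\end{thebibliography}

\end{document}
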